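\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\I}{\mathsf I}
\newcommand{\tru}{\mathsf t}
\newcommand{\fls}{\mathsf f}
\newcommand{\ez}{\,\mathsf e\,\mathsf z\,}
\newcommand{\cc}[1]{\mathsf c\langle #1\rangle}
\newcommand{\gd}[2]{\gamma_{#1}\langle #2\rangle}
\newcommand{\rd}[1]{\mathrm{read}[#1]}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ov}{\overline}
\newcommand{\hr}{\twoheadrightarrow_h}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Val}{Val}

\begin{document}
\title{The Sierpi\'nski Object in Term Models and the Longley--Phoa Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
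We prove the Longley--Phoa conjecture: the realizability model of PCF over the closed terms of the pure $\lambda$-calculus, modulo a semi-sensible theory, is universal and fully abstract. We examine realizers by means of tests with values in the Sierpi\'nski object $\Sigma$. In a term model these tests can be chosen to realize the identity on $\Sigma$, so a realizer of a functional must tolerate them. We deduce that it can neither jump out of a call to its argument nor use pending arguments as a store. Extensional and non-extensional theories need different tests. Finally we translate every realizer into PCF.
\end{abstract}
\maketitle

\section{Introduction}
Phoa \cite{Phoa} and Longley \cite{Lon95} studied realizability over the closed terms of the pure $\lambda$-calculus, with the unsolvable terms representing divergence. The \emph{Longley--Phoa conjecture} says that the resulting model of PCF is fully abstract and universal, so that it consists of exactly the PCF-definable functionals. In this paper we prove the conjecture (Theorem~\ref{main}).

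The closest earlier result known to us is due to Marz, Rohr and Streicher \cite{MRS}, who proved a variant for an untyped $\lambda$-calculus with arithmetic constants. In the pure calculus nothing separates numerals from functions. A realizer may therefore hand its argument a counterfeit numeral, which discards or rewrites the pending computation. This resembles control and state, and with those effects one can compute functionals outside PCF \cite{Lon02}. We have to show that counterfeits are of no use.

Our point of view resembles that of de Jong and van Oosten \cite{dJvO}. Their study of the Scott realizability topos rests on the fact that its object of realizers is $\Sigma^N$: a realizer is a countable family of $\Sigma$-valued observations. We likewise examine a term through countably many $\Sigma$-valued tests, indexed by the paths in its B\"ohm tree. We formulate what it means to use no counterfeits (section 3), construct the tests (section 4), and apply them to extensional (section 5) and non-extensional theories (section 6). The translation into PCF is in section 7.

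\section{Preliminaries}
Our reference for the $\lambda$-calculus is \cite{Bar}. Put $\I=\lambda x.x$, $\tru=\lambda xy.x$ and $\fls=\lambda xy.y$, and let $\Omega$ be the usual unsolvable term. A \emph{stack} $\pi$ is a finite list of terms, $|\pi|$ is its length, and $t\pi$ is iterated application. The stack $\Omega^n$ consists of $n$ copies of $\Omega$. We write $t\alpha$ for the result of a substitution $\alpha$. A fresh variable is new for all terms under discussion.

A head normal form (hnf) $\lambda y_1\dots y_a.\,xP_1\cdots P_b$ has \emph{width} $a$ and \emph{offset} $b-a$. It is \emph{neutral} if $a=0$. Let $\ell(t)\le\infty$ be the length of the head reduction of $t$, so $t$ is solvable if and only if $\ell(t)<\infty$. We use three standard facts.
\begin{itemize}
\item[(F1)] Solvability is invariant under $\beta\eta$-conversion. If $t$ is unsolvable, then so are $\lambda x.t$ and $(t\alpha)\pi$.
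\item[(F2)] If $t\to_h t'$, then $\ell((t\alpha)\pi)=\ell((t'\alpha)\pi)+1$, by induction on the number of leading abstractions of $t$. Hence $\ell(t)\le\ell((t\alpha)\pi)$.
\item[(F3)] Two hnfs which are equal in a consistent $\lambda$-theory have the same head variable and the same offset (B\"ohm; see \cite{Bar}, 10.4).
\end{itemize}

Throughout, $T$ is a \emph{semi-sensible} $\lambda$-theory: it equates no solvable term with an unsolvable one. Examples are $\lambda\beta$, $\lambda\beta\eta$, B\"ohm tree equality and $\mathcal H^*$. We call $T$ \emph{extensional} if it contains $\eta$.

\begin{lem}\label{rigid}
If $T$ is not extensional and $t=_Tz$ for a variable $z$, then $t=_\beta z$.
\end{lem}
\begin{proof}
The term $t$ is solvable, so by (F3) it has a hnf $\lambda y_1\dots y_m.\,zP_1\cdots P_m$. If $m>0$, then $z$ is $T$-equal to an abstraction. Hence $z=_T\lambda y.zy$, and $T$ is extensional.
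\end{proof}

Let $\ov0$ and $\mathsf s$ be Church's zero and successor, and put $\ov{n+1}=\mathsf s\,\ov n$. Let $\mathsf z$ be the test for zero, $\mathsf p$ the predecessor, and $\mathsf e=\lambda fm.\,\mathsf z\,m\,\fls\,(f(\mathsf pm))$. Then $\ov n\ez\ov k$ is $\beta$-equal to $\tru$ if $n=k$, and to $\fls$ otherwise.

\begin{defi}
The \emph{Sierpi\'nski object} $\Sigma$ is the modest set $\{0,1\}$ in which $1$ is realized by the closed terms $T$-equal to $\I$, and $0$ by the closed unsolvable terms.

The lift of the natural numbers object, and the exponentials built from it, are given by the following partial equivalence relations on closed terms. We put $s\sim_\iota s'$ if both terms are unsolvable or both are $T$-equal to the same $\ov n$; accordingly $\val(s)=\bot$ or $\val(s)=n$. We put $M\sim_{\sigma\to\tau}M'$ if $Ms\sim_\tau M's'$ whenever $s\sim_\sigma s'$. A \emph{realizer of type $\sigma$} is a term $M$ with $M\sim_\sigma M$.
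\end{defi}

PCF is the call-by-name language with ground type $\iota$, and $\sem a$ is the denotation of $a$ in the Scott model. By Plotkin's adequacy theorem \cite{Plo} and Milner's context lemma \cite{Mil}, closed terms $a,a'$ are observationally equivalent if and only if $\sem{a\vec b}=\sem{a'\vec b}$ for all closed $\vec b$ which bring them to ground type.

The conjecture concerns the standard interpretation $a\mapsto\ov a$ of PCF in these modest sets \cite{Lon95,LS}. We use only the following properties of it.

\begin{defi}
An \emph{adequate interpretation} assigns to every closed PCF term $a$ a realizer $\ov a$ of the same type, such that $\ov{ab}\sim\ov a\,\ov b$, and $\val(\ov a)=\sem a$ at type $\iota$.
\end{defi}

\begin{thm}\label{main}
Let $T$ be semi-sensible and let $\sigma=\sigma_1\to\dots\to\sigma_k\to\iota$.
\begin{enumerate}
\item To every closed $\lambda$-term $M$ one can effectively assign a closed PCF term $M^\sigma$ of type $\sigma$, such that for all realizers $M,s_1,\dots,s_k$ of types $\sigma,\sigma_1,\dots,\sigma_k$,
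\[\val(Ms_1\cdots s_k)=\sem{M^\sigma s_1^{\sigma_1}\cdots s_k^{\sigma_k}}.\]
\item Every adequate interpretation is universal: each realizer $M$ of type $\sigma$ satisfies $M\sim_\sigma\ov{M^\sigma}$. It is also fully abstract: $\ov a\sim_\sigma\ov{a'}$ if and only if $a$ and $a'$ are observationally equivalent.
\end{enumerate}
\end{thm}

\section{Filters and monitors}
\begin{defi}
A \emph{filter} is a closed term $C$ such that $C\tru=_T\tru$, $C\fls=_T\fls$, and $CU$ is unsolvable for every closed unsolvable $U$.
\end{defi}

So a filter realizes the identity on the lifted Booleans. Examples are $\I$ and
\[V_K=\lambda t.\,t\,(\lambda x_1\dots x_K.\tru)\,(\lambda x_1\dots x_K.\fls)\,\Omega^K.\]

\emph{Marked terms} are $\lambda$-terms with an extra unary constructor $\cc t$. We write $s[C]$ for the result of replacing every $\cc t$ by $Ct$. Marked terms are evaluated by the following rules.
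\begin{itemize}
\item[(E1)] For $x\pi$, return $x\pi$.
\item[(E2)] For $(\lambda x.s)u\pi$, continue with $s[x:=u]\pi$.
\item[(E3)] For $\cc t\,p_1\cdots p_h$, evaluate $ty_1\cdots y_h$ with $\vec y$ fresh. If $h\ge2$ and the result is $y_iY_3\cdots Y_h$ with $i\in\{1,2\}$, continue with $p_ip_3\cdots p_h$.
\end{itemize}
In all other situations the evaluation fails. When we count steps, we include those of subsidiary evaluations. Rule (E3) extracts one bit from $t$ and nothing else. By contrast, ordinary reduction allows the counterfeit $\lambda y_1y_2y_3.\,y_1\fls$ to overwrite $p_3$.

The main work goes into the following proposition.

\begin{prop}\label{key}
Let $Q$ be a closed marked term and $i\in\{1,2\}$. Suppose that $Q[C]=_T\lambda y_1y_2.y_i$ for every filter $C$. Then for some $h\ge2$, the evaluation of $Qz_1\cdots z_h$ returns $z_i\pi$ with $|\pi|=h-2$.
\end{prop}

To compare (E3) with ordinary reduction we keep the discarded terms $Y_j$, and check each of them when $p_j$ is needed. This delayed checking is borrowed from the higher-order contracts of Findler and Felleisen \cite{FF}.

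\emph{Monitored terms} have a further constructor $[y.Y]s$. Here $s$ and $Y$ are monitored terms, and $y$ is bound in the \emph{monitor} $y.Y$. \emph{Monitored evaluation} uses (E1), (E2) and the following rules.
\begin{itemize}
\item[(M3)] As (E3), but continue with $p_i\,([y_3.Y_3]p_3)\cdots([y_h.Y_h]p_h)$.
\item[(M4)] For $([y.Y]s)\,p_1\cdots p_h$, evaluate $Yy_1\cdots y_h$, with $y$ and $\vec y$ fresh. If the result is $yY_1\cdots Y_h$, continue with $s\,([y_1.Y_1]p_1)\cdots([y_h.Y_h]p_h)$.
\end{itemize}
If a subsidiary evaluation returns a result of any other form, the whole evaluation stops with a \emph{violation}. When we start from a marked term, no $\lambda$ ever binds a variable that is free in a monitor in its scope. So (E2) does not alter monitors.

If a monitored evaluation returns, then so does the plain one, with the same head variable and number of arguments. To see this, delete the monitors, the (M4) steps and their subsidiary evaluations.

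Define the pure term $s^\dagger$ by $\cc t^\dagger=t^\dagger$ and $([y.Y]s)^\dagger=Y^\dagger[y:=s^\dagger]$, with $\dagger$ commuting with the other constructors.

\begin{lem}\label{stops}
If $s^\dagger$ has a neutral hnf, then the monitored evaluation of $s$ is finite, and it either returns or stops with a violation.
\end{lem}
\begin{proof}
We also prove that if $r$ is returned, then $s^\dagger\hr r^\dagger\alpha$, where $\alpha$ acts only on variables chosen fresh during the evaluation. Write $s$ as a non-application, its \emph{head}, applied to a stack. We use induction on $\ell(s^\dagger)$, and within that on the size of the head, monitors included. Note that if an instance of a term has a neutral hnf, then so does the term itself.

The term $s$ is not an abstraction, and the cases (E1) and (E2) are clear. Let $s=([y.Y]u)\vec p$. Then $s^\dagger=(Y\vec y)^\dagger\alpha_0$ for $\alpha_0=[y:=u^\dagger,\vec y:=\vec p^{\,\dagger}]$. By (F2) the induction hypothesis applies to $Y\vec y$, whose head is smaller.

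Suppose that this evaluation returns $yY_1\cdots Y_h$ with substitution $\alpha_1$, and let $s'$ be the term with which (M4) continues. Then
\[s^\dagger\hr(yY_1\cdots Y_h)^\dagger\alpha_1\alpha_0=s'^\dagger\alpha_1\alpha_0 .\]
So $\ell(s'^\dagger)\le\ell(s^\dagger)$. The head of $s'$ is smaller, and the induction hypothesis applies to $s'$.

The case (M3) is the same, except that the head of $s'$ need not be smaller. But $t^\dagger\vec y$ needs at least one step to bring the fresh variable $y_i$ to the head, so $\ell(s'^\dagger)<\ell(s^\dagger)$.
\end{proof}

Until the end of section 6 we fix $Q$ and $i$ as in Proposition~\ref{key}. Since $Q^\dagger=_\beta Q[\I]$ is solvable, we can choose $h_0\ge2$ such that, for $s_0=Qz_1\cdots z_{h_0}$, the term $s_0^\dagger$ has a neutral hnf. If $T$ is not extensional we take $h_0=2$, as Lemma~\ref{rigid} allows.

Let $d$ be the number of steps in the monitored evaluation of $s_0$. Let $L$ be such that every term evaluated in it has at most $L$ arguments.

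\section{Tests with values in the Sierpi\'nski object}
The tests are a form of B\"ohm's technique (\cite{Bar}, 10.3). For $1\le j<K$, with $\vec x=x_1\dots x_{4K}$, put
\[A_1=\lambda\vec x.\,x_K,\qquad A_2=\lambda\vec x.\,x_{2K},\qquad U_j=\lambda\vec x.\,x_{3K}x_j .\]
These terms and $\Omega$ are the \emph{$K$-constants}. A \emph{$K$-substitution} sends every variable to a $K$-constant. Define
\begin{align*}
R&=\lambda f.\;fA_1\,\Omega^{K-1}\,\I\,\Omega^{3K}\,\bigl(fA_2\,\Omega^{2K-1}\,\I\,\Omega^{2K}\bigr),\\
N_j&=\lambda fy.\;fU_j\,\Omega^{j-1}\,y\,\Omega^{3K-j-1}\,\I\,\Omega^K .
\end{align*}
Both terms realize the identity on $\Sigma$. On other inputs, $R$ tests the root of the B\"ohm tree and $N_j$ moves to its $j$th child.

\begin{lem}\label{test}
Suppose $fy=_\beta\lambda y_1\dots y_a.\,xY_1\cdots Y_b$, where $y$ is not free in $f$ and $a,b<K$.
\begin{enumerate}
\item If $x=y$ and $a=b$, then $Rf=_\beta\I$ and
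\[N_jf=_\beta\lambda y_j.\,Y_j[y:=U_j,\ y_l:=\Omega\text{ for }l\ne j],\]
where $Y_j$ means $y_j$ if $j>a$.
\item Otherwise $(Rf)\theta$ is unsolvable for every $K$-substitution $\theta$.
\end{enumerate}
The same holds with $\beta\eta$ in place of $\beta$.
\end{lem}
\begin{proof}
In each of its three calls, $f$ receives a constant and then a frame of $4K$ terms, with $\I$ in position $K$, $2K$ or $3K$ respectively. For $n=1,2,3$, argument number $nK$ of the head $x$ is entry $nK+a-b$ of the frame. This gives (1).

For (2), consider the first call in $R$. If $x$ is some $y_l$, it becomes $\Omega$. Otherwise it becomes a $K$-constant. Since $|a-b|<K$, this constant is $\Omega$ or brings an $\Omega$ to the head, unless it is $A_1$ and $a=b$. In that case $x\neq y$ and $\theta(x)=A_1$, and the first call reduces to $\I$. In the second call $x$ is again $A_1$, and now it selects $\Omega$.
\end{proof}

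\section{Extensional theories}
Suppose that $T$ is extensional. Then monitors can be programmed inside a filter. Take $K=L+3$, and put $O_0=\lambda f.\I$ and
\begin{align*}
O_{e+1}&=\lambda f.\,Rf\,\bigl(\lambda uy_1\dots y_L.\,u\,(O_e(N_1f)y_1)\cdots(O_e(N_Lf)y_L)\bigr),\\
C&=\lambda tab.\,O_d\,(\lambda u.tuu)\,(V_Ktab).
\end{align*}
By induction $O_e\I=_{\beta\eta}\I$. Since $d\geq1$, it follows that $C$ is a filter.

Let $\prec_e$ be the least relation between monitored and pure terms which relates each variable to itself, is preserved by application and abstraction, and satisfies:
\begin{itemize}
\item if $t\prec_et'$, then $\cc t\prec_eCt'$;
\item if $s\prec_eS$, $Y\prec_eY'$ and $e'\ge e$, then $[y.Y]s\prec_eO_{e'}(\lambda y.Y'\kappa)S$, whenever $\kappa$ substitutes $K$-constants for some variables other than $y$.
\end{itemize}
This relation grows as $e$ decreases. It is preserved by substituting related terms for a variable which is not free in any monitor.

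\begin{lem}\label{extsim}
Let $s$ occur in the monitored evaluation of $s_0$, let its own evaluation take $n$ steps, and let $s\prec_eS$ with $n\le e\le d$.
\begin{enumerate}
\item If $s$ returns $xp_1\cdots p_b$, then $S=_{\beta\eta}xP_1\cdots P_b$ with $p_j\prec_{e-n}P_j$.
\item If $s$ stops with a violation, then $S\theta$ is unsolvable for every $K$-substitution $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $n$. The cases (E1) and (E2) are immediate.

In case (M4) we have $S=O_{e'}fS'P_1\cdots P_h$ with $f=\lambda y.Y'\kappa$. Apply the induction hypothesis to $Y\vec y\prec_{e-1}Y'\vec y$. If that evaluation stops with a violation, then $(fA_1\Omega^h)\theta$ is unsolvable. If it returns a result of the wrong form, Lemma~\ref{test}(2) applies. Either way $(Rf)\theta$ is unsolvable, and hence so is $S\theta$.

Otherwise, after $n_1$ steps, we have $Y'\vec y=_{\beta\eta}yY'_1\cdots Y'_h$ with $Y_j\prec_{e-1-n_1}Y'_j$. By Lemma~\ref{test}(1), up to $\beta\eta$, we have $Rf=\I$, and $N_jf$ is $\I$ for $j>h$ and of the form $\lambda y_j.Y'_j\kappa_j$ for $j\le h$. Therefore
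\[S=_{\beta\eta}S'\,\bigl(O_{e'-1}(\lambda y_1.Y_1'\kappa_1)P_1\bigr)\cdots\bigl(O_{e'-1}(\lambda y_h.Y'_h\kappa_h)P_h\bigr).\]
The term with which (M4) continues is $\prec_{e-1-n_1}$-related to the right-hand side, and we use the induction hypothesis again.

In case (M3) we have $S=Ct'P_1\cdots P_h$, and we argue in the same way with $f=\lambda u.t'uu$. If the subsidiary evaluation returns, then $t'=_{\beta\eta}\lambda\vec y.\,x\Pi$ with $|\Pi|\le L$. The resulting hnf of $fu$ has head $u$ and offset $0$ exactly when the result has the form required by (M3), say with head $y_l$. In that case $V_Kt'=_{\beta\eta}\lambda y_1y_2.y_l$. So $S=_{\beta\eta}O_dfP_lP_3\cdots P_h$, and the computation above applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for extensional $T$]
We have $s_0\prec_ds_0[C]$ and $s_0[C]=_Tz_iz_3\cdots z_{h_0}$. Substituting $A_1$ for all variables in the latter term gives a solvable term, because $h_0<K$. As $T$ is semi-sensible, Lemma~\ref{extsim}(2) excludes a violation. By Lemma~\ref{extsim}(1) and (F3), the result has the required form.
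\end{proof}

\section{Non-extensional theories}
Now suppose that $T$ is not extensional. The term $C$ above is no longer a filter, so we run all tests before the Boolean is used. This creates a difficulty. A test may start a computation which never occurs in $s_0^\dagger$, and which consumes more arguments than the test supplies.

We deal with this in two stages. First we protect each test by a second one, whose parameter $K$ is chosen afterwards. Then we apply the tests to one another.

\subsection{Guarded terms}
A \emph{path} is a sequence over $\{1,\dots,L\}$ of length less than $d$. The empty path is $\varepsilon$. For each path $p$ define a term $S_p$ and a stack $\pi_p$ by
\[S_\varepsilon=\lambda y_1\dots y_L.\I,\quad\pi_\varepsilon=\Omega^L,\qquad S_{jp}=\lambda y_1\dots y_L.\,y_j\pi_p,\quad\pi_{jp}=\Omega^{j-1}S_p\,\Omega^{L-j}.\]
Put $B_p=\lambda f.fS_p\pi_p$. For $K>L$, put $H_\varepsilon=R$ and $H_{jp}=\lambda f.\,Rf\,(H_p(N_jf))$. We add one further index $*$, with $B_*=\lambda fx.fx$ and $H_*=R$. All the terms $B_p$ and $H_p$ realize the identity on $\Sigma$, and only the $H_p$ depend on $K$.

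\emph{Guarded terms} are $\lambda$-terms with extra unary constructors $\gd pg$, where $p$ is a path or $*$. They have translations $t^0$ and $t^K$ into pure terms, given by
\[\gd pg^0=B_p\,g^0,\qquad\gd pg^K=H_p\,g^K\,(B_p\,g^K).\]
Write $t\approx u$ if $t^0=_\beta u^0$ and $t^K=_\beta u^K$ for all large $K$. This is a congruence which contains $\beta$ and is closed under substitution.

A guarded hnf has a variable as its head. By the Church--Rosser theorem, $\approx$-equivalent hnfs have the same width and head variable, and $\approx$-equivalent arguments. Also, no neutral hnf is $\approx$-equivalent to an abstraction.

\begin{defi}
A \emph{node} is a pair $(Y,y)$ of a guarded term and a variable. It is \emph{transparent}, of width $m$, if $Y\approx\lambda y_1\dots y_m.\,yY_1\cdots Y_m$. Its $j$th \emph{child} is then $(Y_j,y_j)$, where $Y_j=y_j$ for $j>m$.

A node is \emph{clean along} $\varepsilon$ (or along $*$) if it is transparent. It is clean along $jp$ if it is transparent and its $j$th child is clean along $p$. We apply these notions to a term $g$ through its \emph{root} $(gy,y)$, with $y$ fresh.
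\end{defi}

\begin{lem}\label{pass}
If $g$ is clean along $p$, then $\gd pg\approx B_pg$. If moreover $p$ is a path and the nodes of $g$ at all prefixes of $p$, including $p$, have width at most $L$, then $\gd pg\approx\I$.
\end{lem}
\begin{proof}
For $K$ above the widths of these nodes, repeated use of Lemma~\ref{test}(1) gives $H_pg^K=_\beta\I$. This proves the first claim.

For the second, let $(Y,y)$ be transparent of width at most $L$, and let $\alpha(y)=S_q$. If $q=\varepsilon$, then $(Y\alpha)\pi_q\approx\I$. If $q=jq'$, then $(Y\alpha)\pi_q\approx(Y_j\alpha')\pi_{q'}$ for some $\alpha'$ with $\alpha'(y_j)=S_{q'}$. Hence $B_pg\approx\I$.
\end{proof}

Call $t$ \emph{doomed} if there is an $n$ such that, for all large $K$, the term $(t^K\theta)k_1\cdots k_n$ is unsolvable for all $K$-substitutions $\theta$ and $K$-constants $k_1,\dots,k_n$. This property is invariant under $\approx$. A hnf is not doomed: take $A_1$ for all the constants, with $K$ large.

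\begin{lem}\label{guard}
Suppose that $t^0$ is solvable and $t$ is not doomed. Then $t\approx t'$ for a hnf $t'$ with $t^0\hr t'^0$. Moreover, if $t=\lambda\vec x.\,\gd pg\,\pi$, then $g$ is clean along $p$.
\end{lem}
\begin{proof}
By induction on $\ell(t^0)$. If $t$ is a hnf we are done, and if it has a head $\beta$-redex we contract it. So let $t=\lambda\vec x.\gd pg\pi$. We visit the nodes $(Y,y)$ of $g$ along $p$ in order. For each we show that $\ell(Y^0)<\ell(t^0)$, that $Y$ is not doomed, and that the hnf supplied by the induction hypothesis makes the node transparent. The next node is taken from that hnf.

For $p=*$ the inequality follows from (F2). For a path $p$, let $q$ be the part not yet traversed. We maintain that $\ell((Y^0\alpha)\pi_q\pi')<\ell(t^0)$ for some stack $\pi'$ and some $\alpha$ with $\alpha(y)=S_q$. This holds at the root, by the definition of $B_p$. Suppose that it holds at $(Y,y)$, that $q=jq'$, and that $Y^0\hr\lambda\vec y.\,yY^0_1\cdots Y^0_m$. By (F2), replacing $Y^0$ by this hnf does not increase $\ell$. The resulting term head-reduces to some $\lambda\vec x'.(Y_j^0\alpha')\pi_{q'}\pi''$ with $\alpha'(y_j)=S_{q'}$. So the invariant holds at the child.

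The earlier nodes are transparent, so by Lemma~\ref{test}(1) we have $t^K=_\beta\lambda\vec x.\,Rf\pi'''$ for large $K$. Here $fy=_\beta Y^K\kappa$, where $\kappa$ substitutes $K$-constants for some variables other than $y$. If $Y$ were doomed, then $(fA_1\Omega^{K-1})\theta$ would be unsolvable for all large $K$ and all $K$-substitutions $\theta$, and $t$ would be doomed. So the induction hypothesis gives a hnf for $Y$. If the node were not transparent, $t$ would be doomed by Lemma~\ref{test}(2).

Thus $g$ is clean along $p$. By Lemma~\ref{pass}, $t\approx\lambda\vec x.B_pg\pi$, and these two terms have the same translation $(-)^0$. Contract the head redex and use the induction hypothesis.
\end{proof}

\begin{rem}\label{rename}
By the lemma, $t$ is $\approx$-equivalent to a hnf if and only if $t^0$ is solvable and $t$ is not doomed. A doomed term stays doomed when we apply it to variables or identify some of its variables. So if the result of these operations is $\approx$-equivalent to a hnf, then so is $t$. In particular, if $(Y,y)$ becomes clean along $p$ after identifying some variables other than $y$, then it was clean along $p$ already.
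\end{rem}

\subsection{The filter}
A \emph{word} is a finite sequence of distinct paths. List all words in order of non-decreasing length, and follow this list by its reverse. Call the result $w_1,\dots,w_r$. It is a palindrome, and every proper prefix of $w_l$ occurs before position $l$.

For a guarded term $g$, put $G_w=g$ if $w$ is empty, and $G_{wp}=\gd p{G_w}$. Define
\[\Phi(g)=\lambda x.\,\gd*{G_{w_1}}\bigl(\cdots(\gd*{G_{w_r}}\,x)\cdots\bigr),\qquad F=\lambda t.\,\Phi(\lambda u.tuu)\,t .\]
In each translation $\Phi(\I)$ is $\beta$-equal to $\I$, and the first factor of $\Phi(g)$ brings $g$ to the head. So $F^0$ and all the $F^K$ are filters. By Lemma~\ref{rigid},
\begin{equation}\label{valid}
s_0[F]\approx z_i .
\end{equation}

\begin{defi}
Every node is \emph{$0$-safe}. A node $(Y,y)$ is \emph{$(e+1)$-safe} if for each $h\le L$ and fresh $\vec y$, the term $Yy_1\cdots y_h$ is $\approx$-equivalent either to an abstraction, or to some $yY_1\cdots Y_h$ in which every $(Y_j,y_j)$ is $e$-safe.
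\end{defi}

\begin{lem}\label{words}
Suppose that $\Phi(g)X\pi$ is $\approx$-equivalent to a hnf. Then $g$ is clean along every path, and the root of $\Phi(g)$ is $d$-safe.
\end{lem}
\begin{proof}
Put $X_{r+1}=X$ and $X_l=\gd*{G_{w_l}}X_{l+1}$. Suppose that some term $\lambda\vec x.X_l\pi'$ is $\approx$-equivalent to a hnf, as is the case for $l=1$. By Lemmas~\ref{guard} and~\ref{pass}, the root of $G_{w_l}$ is transparent, and the term is $\approx$-equivalent to $\lambda\vec x.G_{w_l}X_{l+1}\pi'$. If $w_l=wp$, a second use of Lemma~\ref{guard} shows that $G_w$ is clean along $p$. By transparency the term is $\approx$-equivalent to some $\lambda\vec x'.X_{l+1}\pi''$, so we can go on to $l+1$. We conclude that
\begin{equation}\label{checked}
G_w\text{ is clean along }p\text{ whenever }p\text{ does not occur in }w,
\end{equation}
and that $\Phi(g)y\approx G_{w_1}(\cdots(G_{w_r}y)\cdots)$. The empty word gives the first claim.

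Call a path $p$ \emph{narrow} if every $G_w$ is clean along $p$, and its nodes at all prefixes of $p$, including $p$, have width at most $L$. Let $p$ be a path whose proper prefixes are narrow, and let $(Y^l,y^l)$ be the node of $G_{w_l}$ at $p$. A \emph{$p$-composite} is a node $(Z_1,y)$ for which there are terms $Z_2,\dots,Z_{r+1}$ and substitutions $\alpha_l$ with
\[Z_l=Y^l\alpha_l,\qquad\alpha_l(y^l)=Z_{l+1},\qquad Z_{r+1}=y .\]
Up to $\approx$, the root of $\Phi(g)$ is an $\varepsilon$-composite. We show by downward induction on the length $|p|$ that $p$-composites are $(d-|p|)$-safe. Fix $h\le L$.

Suppose first that all the nodes $(Y^l,y^l)$ are transparent of width at most $h$. Then $p$ is narrow. In $Z_1y_1\cdots y_h$ each factor passes control to the next, after wrapping the $j$th argument in an instance of its own $j$th child. So the term is $\approx$-equivalent to some $yZ'_1\cdots Z'_h$. If $|p|=d-1$ we are done. Otherwise $(Z'_j,y_j)$ is a $pj$-composite, since the order of the factors has been reversed and the list of words is a palindrome. The induction hypothesis applies.

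In the remaining case, let $l$ be the first index at which the node is not transparent of width at most $h$. We claim that $p$ does not occur in $w_l$. Suppose that $w_l=upv$. Then $u$ occurs before position $l$, so $G_u$ is clean along $p$ and all its nodes along $p$ have width at most $L$. By Lemma~\ref{pass}, $G_{up}\approx\I$, and hence $G_{w_l}\approx\I$. But all nodes of $\I$ are transparent of width $0$, contrary to the choice of $l$.

By \eqref{checked}, the node $(Y^l,y^l)$ is therefore transparent, so its width exceeds $h$. The earlier factors pass it exactly $h$ arguments. Hence $Z_1y_1\cdots y_h$ is $\approx$-equivalent to an abstraction.
\end{proof}

\subsection{Absence of violations}
For $e\le d$, let $\lhd_e$ be the least relation between monitored and guarded terms which relates each variable to itself, is preserved by application and abstraction, and satisfies the following rules, for arbitrary substitutions $\alpha$.
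\begin{itemize}
\item[(a)] If $t\lhd_et'$, then $\cc t\lhd_eFt'$.
\item[(b)] If $(Y,y)$ is $e$-safe and $s\lhd_e\alpha(y)$, then $s\lhd_eY\alpha$.
\item[(c)] If $Y\lhd_eY'$, the node $(Y',y)$ is clean along all paths of length less than $e$, and $s\lhd_e\alpha(y)$, then $[y.Y]s\lhd_eY'\alpha$.
\end{itemize}
Again the relation grows as $e$ decreases. It is preserved by substituting related terms for a variable which is not free in any monitor, since in (b) and (c) the substitution can be absorbed into $\alpha$.

\begin{lem}\label{unwrap}
Let $up_1\cdots p_h\lhd_eS$, where $u$ is not an application, $h\le L$ and $e\ge1$. Suppose that $S$ is $\approx$-equivalent to a neutral hnf. Then $S\approx UP_1\cdots P_h$, where $p_j\lhd_{e-1}P_j$, and $u\lhd_eU$ by a rule other than \textup{(b)}.
\end{lem}
\begin{proof}
We descend through the derivation, maintaining that the left-hand term is $s\pi$ and that $S\approx S'\Pi$, with $s\lhd_eS'$ and with $\pi\lhd_{e-1}\Pi$ componentwise. At an application we move the argument to the stack.

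At rule (b) we have $S'=Y\alpha$. Since $S$ is not $\approx$-equivalent to an abstraction, safety gives $(Y\alpha)\Pi\approx\alpha(y)\,(Y_1\alpha')\cdots(Y_m\alpha')$. Here $m=|\Pi|$, and $\alpha'$ extends $\alpha$ by $\vec y:=\Pi$. By (b), the new stack is still $\lhd_{e-1}$-related to $\pi$.
\end{proof}

\begin{lem}\label{intsim}
Let $s$ occur in the monitored evaluation of $s_0$, let its own evaluation take $n$ steps, and let $s\lhd_eS$ with $n\le e$. Suppose that $S$ is $\approx$-equivalent to a neutral hnf. Then $s$ returns some $xp_1\cdots p_b$, and $S\approx xP_1\cdots P_b$ with $p_j\lhd_{e-n}P_j$.
\end{lem}
\begin{proof}
By induction on $n$. First apply Lemma~\ref{unwrap}. The cases (E1) and (E2) are then immediate.

In case (M4), $S\approx(Y'\alpha)P_1\cdots P_h$ with $Y'$ and $\alpha$ as in (c). The node $(Y',y)$ is transparent. Its width is at most $h$, because $S$ is not $\approx$-equivalent to an abstraction. So $Y'\vec y$ is $\approx$-equivalent to a neutral hnf with head $y$ and $h$ arguments. By the induction hypothesis the subsidiary evaluation returns $yY_1\cdots Y_h$, after $n_1$ steps say, and
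\[Y'\vec y\approx yY_1'\cdots Y_h'\quad\text{with}\quad Y_j\lhd_{e-1-n_1}Y'_j .\]
The nodes $(Y_j',y_j)$ are children of $(Y',y)$, so they are clean along all paths of length less than $e-1$. Now $S\approx\alpha(y)(Y_1'\alpha')\cdots(Y_h'\alpha')$, where $\alpha'$ extends $\alpha$ by $\vec y:=\vec P$. By (c), the term with which (M4) continues is $\lhd_{e-1-n_1}$-related to this one. The induction hypothesis finishes the case.

In case (M3), $S\approx\Phi(g)t'P_1\cdots P_h$ with $t\lhd_et'$ and $g=\lambda u.t'uu$. By Lemma~\ref{words}, $g$ is clean along every path and the root of $\Phi(g)$ is $d$-safe. As in Lemma~\ref{unwrap} we obtain $S\approx t'P_1'\cdots P_h'$ with $p_j\lhd_{e-1}P'_j$.

By Remark~\ref{rename}, $t'$ is $\approx$-equivalent to a hnf. Since the root of $g$ is transparent, this hnf is $\lambda y_1\dots y_a.\,y_lY'_3\cdots Y'_a$ with $a\ge2$ and $l\in\{1,2\}$. As before, $a\le h$. Put $Y_j'=y_j$ for $j>a$. After identifying $y_1$ and $y_2$, the nodes $(Y'_j,y_j)$ are children of the root of $g$. So by Remark~\ref{rename} they are clean along all paths of length less than $d-1$. The rest is as in case (M4), starting from $t\vec y\lhd_{e-1}t'\vec y$.
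\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for non-extensional $T$]
We have $s_0\lhd_ds_0[F]$. By \eqref{valid} and Lemma~\ref{intsim}, the monitored evaluation of $s_0$ returns $z_i$.
\end{proof}

\section{Translating realizers into PCF}
Under rule (E3), a term communicates with its arguments only through numbers. Such a term can be run by an interpreter written in PCF, as in the universality proofs for game models \cite{AJM,HO}.

Let $\Theta$ be Turing's fixed point combinator. For a marked term $t$ and $\sigma=\sigma_1\to\dots\to\sigma_k\to\iota$, put
\begin{align*}
\rd t&=\Theta\,\bigl(\lambda rm.\,\cc{t\ez m}\,m\,(r(\mathsf sm))\bigr)\,\ov0,\\
W_\sigma[t]&=\lambda x_1\dots x_k.\,\rd{t\,W_{\sigma_1}[x_1]\cdots W_{\sigma_k}[x_k]}.
\end{align*}
Let $C$ be a filter. For a realizer $t$ of type $\iota$ we have $\rd t[C]\sim_\iota t$. By induction on $\sigma$,
\begin{equation}\label{wrap}
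W_\sigma[t][C]\sim_\sigma t\quad\text{for every realizer $t$ of type $\sigma$.}
\end{equation}

\emph{Oracle terms} are $\lambda$-terms with extra constructors $o\langle P_1,\dots,P_k\rangle$, where each \emph{oracle} $o$ has a type $\tau_1\to\dots\to\tau_k\to\iota$. Put $\hat o=\lambda\vec x.\,o\langle\vec x\rangle$. An environment $\rho$ assigns to oracles elements of the Scott model of the appropriate types.

We define $\Ev(t,\rho)$, which is either $\bot$ or a pair of a head variable and an offset, together with elements $\Val_\sigma(t,\rho)$ of type $\sigma$. They are the least solution of the equations
\begin{align*}
\Ev(x\pi,\rho)&=(x,|\pi|),\\
\Ev((\lambda x.t)u\pi,\rho)&=\Ev(t[x:=u]\pi,\rho),\\
\Ev(\lambda x.t,\rho)&=(x',b-1)&&\text{if }\Ev(t,\rho)=(x',b)\text{ and }x'\ne x,\\
\Ev(o\langle\vec P\rangle\pi,\rho)&=\Ev(\ov n\pi,\rho)&&\text{if }\rho(o)\Val_{\tau_1}(P_1,\rho)\cdots\Val_{\tau_k}(P_k,\rho)=n,
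\end{align*}
and of the following clause. Take fresh oracles $\vec o$ and fresh variables $y_1,y_2$. Then $\Val_\sigma(t,\rho)v_1\cdots v_k=n$ if
\[\Ev\bigl(t\,\hat o_1\cdots\hat o_k\ez\ov j\,y_1y_2,\ \rho[\vec o\mapsto\vec v]\bigr)\]
is $(y_2,0)$ for all $j<n$ and $(y_1,0)$ for $j=n$. In all other cases the value is $\bot$.

If we start from a pure term at type $\sigma$, the types of all oracles that arise are subexpressions of $\sigma$. So an environment can be represented by finitely many functions of types $\iota\to\tau$, and terms can be coded by numbers. The clauses then form a recursive definition in PCF. For closed pure $M$, this gives a PCF term $M^\sigma$ with
\[\sem{M^\sigma}=\Val_\sigma(M,\emptyset).\]

If $\delta$ assigns marked terms to oracles, define the marked term $t\delta$ by replacing $o\langle\vec P\rangle$ with $\rd{\delta(o)\,W_{\tau_1}[P_1\delta]\cdots W_{\tau_k}[P_k\delta]}$. Then
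\begin{equation}\label{call}
W_\sigma[t\delta]\,s_1\cdots s_k\ \text{ reduces by (E2) to }\ \rd{(t\,\hat o_1\cdots\hat o_k)\delta'},
\end{equation}
where $\delta'=\delta[\vec o\mapsto\vec s]$.

We compare $\Ev$ with evaluation by two logical relations. The first is step-indexed, in the manner of \cite{AM}. Write $s\downarrow_mn$ if for every $j\le n$ there is an $h\ge2$ such that, for fresh $\vec y$, the term $s\ez\ov j\,y_1\cdots y_h$ returns $y_l\pi$ within $m$ steps. Here we require $|\pi|=h-2$, with $l=2$ for $j<n$ and $l=1$ for $j=n$. Unfolding $\Theta$ shows the following.
\begin{itemize}
\item[($*$)] If $\rd s\,\pi$ returns $r$ within $m$ steps, then there is an $n$ such that $s\downarrow_{m-1}n$ and $\ov n\pi$ returns $r$ within $m-1$ steps. In particular, $\rd s\downarrow_mn$ implies $s\downarrow_mn$.
\end{itemize}
By recursion on types, write $s\le_mv$ if for all $m'\le m$ and all $s_j\le_{m'}v_j$, the relation $s\vec s\downarrow_{m'}n$ implies $v\vec v=n$.

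\begin{lem}\label{complete}
Suppose $\delta(o)\le_m\rho(o)$ for all oracles $o$ in $t$.
\begin{enumerate}
\item If $\vec y$ is fresh and $(t\delta)\vec y$ returns $x\pi$ within $m$ steps, with $x$ not in $\vec y$, then $\Ev(t,\rho)=(x,|\pi|-|\vec y|)$.
\item $W_\sigma[t\delta]\le_m\Val_\sigma(t,\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $m$, proving (1) first. If the head of $t$ is a variable, (1) is clear. If $t$ is an abstraction, then $\vec y$ is nonempty and we name the bound variable $y_1$. In this case, and when $t$ begins with a redex, one step of (E2) reduces the claim to the induction hypothesis.

Let $t=o\langle\vec P\rangle\pi'$. By ($*$) there is an $n$ such that
\[\delta(o)\,W_{\tau_1}[P_1\delta]\cdots W_{\tau_k}[P_k\delta]\downarrow_{m-1}n,\]
and the evaluation continues with $((\ov n\pi')\delta)\vec y$. By (2) for $m-1$ and the assumption on $\delta(o)$, the side condition in the last equation for $\Ev$ holds with this $n$. Now use (1) for $m-1$.

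For (2), let $m'\le m$, $s_j\le_{m'}v_j$ and $W_\sigma[t\delta]\vec s\downarrow_{m'}n$. By \eqref{call} and ($*$) we have $(t\hat o_1\cdots\hat o_k)\delta'\downarrow_{m'}n$. Apply (1) for $m'$ to the terms $t\hat o_1\cdots\hat o_k\ez\ov jy_1y_2$ for $j\le n$. This gives $\Val_\sigma(t,\rho)\vec v=n$.
\end{proof}

For the converse, write $s\simeq s'$ if $s[V_K]=_\beta s'[V_K]$ for all large $K$. Suppose that $y_1,y_2$ are fresh and that $sy_1y_2$ is $\simeq$-equivalent to a hnf with head $y_l$ and offset $0$. Then the definition of $V_K$ gives $\cc s\simeq\lambda y_1y_2.y_l$. By recursion on types, write $v\preceq s$ if for all $v_j\preceq s_j$, the equation $v\vec v=n$ implies $\rd{s\vec s}\simeq\ov n$.

\begin{lem}\label{sound}
Suppose $\rho(o)\preceq\delta(o)$ for all oracles $o$ in $t$.
\begin{enumerate}
\item If $\Ev(t,\rho)=(x,b)$, then $t\delta$ is $\simeq$-equivalent to a hnf with free head variable $x$ and offset $b$.
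\item $\Val_\sigma(t,\rho)\preceq W_\sigma[t\delta]$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (1) holds for some function in place of $\Ev$, and define $\Val$ from that function. Let $v_j\preceq s_j$ and $\Val_\sigma(t,\rho)\vec v=n$. By (1), the first $n$ tests made by $\rd{(t\hat o_1\cdots\hat o_k)\delta'}$ are $\simeq\fls$, and the next is $\simeq\tru$. So $W_\sigma[t\delta]\vec s\simeq\ov n$ by \eqref{call}. Since $\rd{\ov n}\simeq\ov n$, we obtain (2).

We now prove (1) for the finite approximants of the least fixed point $\Ev$, by induction. The first three equations clearly preserve (1). In the fourth, (2) for the previous approximant and $\rho(o)\preceq\delta(o)$ give $o\langle\vec P\rangle\delta\simeq\ov n$, so this equation preserves (1) as well. Every defined value of $\Ev$ is attained by an approximant. Hence (1) holds for $\Ev$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
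(1) Put $P=W_\sigma[M]\,W_{\sigma_1}[s_1]\cdots W_{\sigma_k}[s_k]$. By \eqref{wrap}, $P[C]\sim_\iota M\vec s$ for every filter $C$.

Suppose $\val(M\vec s)=n$. Then Proposition~\ref{key} applies to $P\ez\ov j$ for each $j\le n$, so $P\downarrow_mn$ for some $m$. By Lemma~\ref{complete}(2) we have $W_\sigma[M]\le_m\sem{M^\sigma}$ and $W_{\sigma_j}[s_j]\le_m\sem{s_j^{\sigma_j}}$. Hence $\sem{M^\sigma s_1^{\sigma_1}\cdots s_k^{\sigma_k}}=n$.

Conversely, suppose that this denotation is $n$. By Lemma~\ref{sound}(2), $\rd P\simeq\ov n$. For large $K$ we get
\[\ov n=_\beta\rd P[V_K]\sim_\iota P[V_K]\sim_\iota M\vec s,\]
because $V_K$ is a filter. So $\val(M\vec s)=n$.

(2) We first show, by induction on $\sigma$, that $(\ov a)^\sigma$ is observationally equivalent to $a$. For closed arguments $\vec b$, the induction hypothesis, part (1) and adequacy give
\[\sem{(\ov a)^\sigma\vec b}=\sem{(\ov a)^\sigma(\ov{b_1})^{\sigma_1}\cdots(\ov{b_k})^{\sigma_k}}=\val(\ov a\,\ov{b_1}\cdots\ov{b_k})=\sem{a\vec b}.\]

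Universality follows by another induction on $\sigma$. Given $s_j\sim s_j'$, choose PCF terms $b_j$ with $s_j\sim\ov{b_j}$. Then
\[\val(M\vec s)=\val(M\,\ov{b_1}\cdots\ov{b_k})=\sem{M^\sigma\vec b}=\val(\ov{M^\sigma}\,s'_1\cdots s'_k),\]
so $M\sim_\sigma\ov{M^\sigma}$.

By universality at the argument types, $\ov a\sim_\sigma\ov{a'}$ holds if and only if $\sem{a\vec b}=\sem{a'\vec b}$ for all closed $\vec b$. This is observational equivalence.
\end{proof}

\begin{rem}
Since PCF terms are monotone, no realizer of type $(\iota\to\iota)\to\iota$ sends the strict and the non-strict constant zero function to two different numerals. Such a strictness test does exist among the sequentially realizable functionals of \cite{Lon02}.
\end{rem}

\end{document}
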